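\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\urp}{\mathcal U\mathrm L^1_{\mathrm{res}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trr}{Tr_{res}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\be}{\begin{equation}}
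\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Liouville tori and weak mixing]{Liouville tori and weak mixing for the
hierarchy of Hamilton equations related to the restricted Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hierarchy introduced by Goli\'nski and Odzijewicz on the real Banach
Lie--Poisson space $i\R\oplus\urp$ is solved for all initial data, and its
integrals of motion are shown to be complete. We then decide whether the
Liouville--Arnold picture holds for it when the off-diagonal block belongs to
the Schatten class $L^p$, $1\le p\le2$. For $p=1$ a generic level set of the
integrals is an infinite dimensional torus with linear flows. For every $p>1$,
including the original space $p=2$, each flow outside an explicit linear family
is topologically weakly mixing on a generic level set, and its generic solution
is not almost periodic.
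\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Banach Lie--Poisson spaces \cite{OR} serve as phase spaces for Hamiltonian
systems with infinitely many degrees of freedom. One of them, $i\R\oplus\urp$,
has the restricted Grassmannian among its symplectic leaves \cite{BRT}. On this
space Goli\'nski and Odzijewicz \cite{GO} constructed an involutive family of
Hamiltonians. A typical equation of the resulting hierarchy is the operator
Riccati equation
\be\label{riccati}
\dot Z=i\,(A^2Z+AZD+ZD^2+ZZ^*Z),
\ee
where $A$ and $D$ are constant self-adjoint trace-class operators and $Z$ is a
Hilbert--Schmidt operator.

Solutions were found in \cite{GO} on the restricted Grassmannian, when one block
is one-dimensional, and in dimension $2+2$. Dimension $2+3$ was integrated in
\cite{OG}, and the case $A=0$ was studied in \cite{GT}. The authors of \cite{GT}
point out that they claim neither complete integrability nor general solutions.

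Our first aim is to supply both. We give one formula for all solutions of all
the real equations. We also prove that every orbit of the hierarchy is dense in
a generic level set of the known integrals. Hence no continuous integral of the
hierarchy can separate points of such a set. Throughout, \emph{generic} means
belonging to a countable intersection of open dense sets.

Our second aim is to decide whether these level sets are Liouville tori. Every
flow preserves the condition $Z\in L^p$, and the answer depends on $p$.
\begin{enumerate}[a)]
\item For $p=1$ a generic level set is the torus $U(1)^\N$. All flows are linear
on it, so all solutions in it are almost periodic.
\item For $1<p\le2$ a generic solution of \eqref{riccati} is dense in its level
set, and the flow on that set is topologically weakly mixing. The same holds for
every equation of the hierarchy outside an explicit family of linear ones.
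\end{enumerate}
So the Liouville--Arnold theorem fails generically on $\urp$, although the
integrals commute, are complete and have compact level sets. The reason is that
a soliton of size $\eta$ shifts the angle variables by an amount of order
$\eta$. About $1/\eta$ solitons produce a shift of order one, while their total
$L^p$ norm is only of order $\eta^{1-1/p}$.

Almost periodicity is known for many integrable equations on the circle, see
e.g.\ \cite{KP,GL}, and a perturbative Liouville--Arnold theorem in infinite
dimension is proved in \cite{BMP}. Its failure is known for reflectionless
Jacobi matrices with certain spectra \cite{VY}, and for KdV and NLS with
specially constructed data on the line \cite{CKV,LP}. Those results concern
other systems and are not used here. Our use of sections with unimodular
monodromy follows the approach of Sodin and Yuditskii \cite{SY}. The category
argument for b) is in the spirit of Anosov and Katok \cite{AK}.

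The main result is Theorem \ref{main}, which is proved in Section
\ref{sec:gen}. Section \ref{sec:sol} contains the general solution, obtained by
the factorization method of \cite{RS}. Section \ref{sec:fin} describes the tori
of finite dimension. Its content is classical in substance \cite{AHH,Vi}, but we
need particular angle variables and give the proofs. The examples in Section
\ref{sec:ex} show that the hypotheses of the main theorem cannot be dropped. The
Appendix recalls the dressing transformations. We do not characterize the
individual trace-class data with almost periodic solutions.

\section{General solution and level sets of the hierarchy}\label{sec:sol}

\subsection{Preliminary definitions and notation}

Let $\HH=\HH_+\oplus\HH_-$, with both summands separable and infinite
dimensional, and let $P_\pm$ be the orthogonal projectors. Scalar products are
linear in the first argument. For $1\le p\le2$ let $\M_p$ be the real Banach
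space of operators
\[
M=\begin{pmatrix}A&Z\\Z^*&D\end{pmatrix}=M^*,\qquad
\norm M_{(p)}:=\norm A_1+\norm D_1+\norm Z_p<\infty .
\]
Then $i\M_2=\urp$, and $\M_1$ consists of the self-adjoint trace-class
operators. We put $\Trr M=\Tr A+\Tr D$, and likewise for other block operators.

We use two facts from \cite{Si}. First, if $T_n\to T$ in operator norm and
$\norm{T_n}_p\to\norm T_p$, then $\norm{T_n-T}_p\to0$ (Gr\"umm's theorem).
Second, $\det C$ and $\adj C=\det(C)C^{-1}$ are entire functions of
$C-1\in L^1$.

Put $L(\lambda)=M+\lambda P_+$ and $L(\lambda)^k=\sum_n\lambda^nW^k_n(M)$. Fix a
non-zero value of the central coordinate in $i\R\oplus\urp$. The real equations
of \cite[Section 3]{GO} then span the same space of vector fields as the
equations $\dot M=i[P_+,W^k_n(M)]$. It is shown there that the flows commute and
conserve
\be\label{integrals}
A,\qquad D,\qquad \Trr W^k_n(M),\quad 0\le n<k.
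\ee
The \emph{level set} $X(M)$ consists of all $M'\in\M_2$ for which
\eqref{integrals} take the same values as for $M$.

We label the equations by elements $r$ of $\TT=\R[\lambda,\lambda^{-1},y]$.
Write $r(\lambda,L(\lambda))=\sum_jR_j\lambda^j=R_-+R_+$, where $R_-$ collects
the negative powers of $\lambda$. The equation with label $r$ is
\be\label{eq}
\dot M=i[P_+,R_{-1}].
\ee
For $r=\lambda^{-n-1}y^k$ one has $R_{-1}=W^k_n$, and $r=\lambda^{-1}y^3$ gives
\eqref{riccati}. The flow of \eqref{eq} is denoted by $\Phi_{tr}$.

Let $x=y-\lambda$. Denote by $\phi_-$ and $\phi_+$ the parts of $r(\lambda,y)$
and of $r(\lambda,x+\lambda)$, respectively, which are polynomial in $\lambda$.
Regard both as polynomials in $x,y$. Then $r-\phi_+=O(1/\lambda)$ for bounded
$x$, and $r-\phi_-=O(1/\lambda)$ for bounded $y$. We call $\phi=\phi_+-\phi_-$
the \emph{symbol} of $r$, and we say that $r$ is \emph{split} if
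$\phi=f(x)+g(y)$. The symbol of $\lambda^{-1}y^k$ is $(y^k-x^k)/(y-x)$, so
\eqref{riccati} is not split. Split equations are linear, see Example
\ref{ex:lin}.

\subsection{Solution by factorization}

Let $E$ embed $\HH$ as the constant functions in the Hardy space $H^2(\HH)$ of
the unit disc.

\begin{thm}\label{solution}
The flows are global on every $\M_p$. For all $M\in\M_p$ and $r\in\TT$ the
Toeplitz operator $\mathsf T$ on $H^2(\HH)$ with symbol
$e^{ir(\lambda,M+\lambda P_+)}$ is invertible. The operator
$V=E^*\mathsf T^{-1}E$ is unitary, and
\[
\Phi_r(M)=V^*MV .
\]
\end{thm}

\begin{proof}
The right hand side of \eqref{eq} is a polynomial vector field on $\M_p$, so
local solutions exist. In the identity $[R_+,L]=-[R_-,L]$ the left side has no
negative powers of $\lambda$ and the right side has no positive ones. Hence
\eqref{eq} is equivalent to $\dot L=i[R_+,L]=-i[R_-,L]$. Along a solution define
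$g_\pm(t,\lambda)$ by $\dot g_\pm=\pm iR_\pm g_\pm$ and $g_\pm(0,\lambda)=1$.
Then $g_+$ is entire in $\lambda$, invertible, and unitary for real $\lambda$.
Similarly $g_-$ is entire in $1/\lambda$, invertible, and equal to $1$ at
$\infty$. Differentiation in $t$ gives
\be\label{fact}
L_t=g_\pm L_0g_\pm^{-1},\qquad g_-^{-1}g_+=e^{itr(\lambda,L_0(\lambda))}.
\ee
In particular $\norm M_\infty$ is conserved. Every monomial in $\dot Z$ contains
$Z$ or $Z^*$, so $\norm{\dot Z}_p\le c\norm Z_p$ and the solution is global.

For $t=1$, \eqref{fact} gives $\mathsf T=\mathsf T(g_-^{-1})\mathsf T(g_+)$.
This operator has the inverse $\mathsf T(g_+^{-1})\mathsf T(g_-)$. Since
$\mathsf T(g_-)E=E$, we get $V=g_+(1,0)^{-1}$. Now put $\lambda=0$ in the first
formula of \eqref{fact}.
\end{proof}

\subsection{Compactness of level sets}

Let $\Lambda=uP_++vP_-$. For trace-class $M$ the entire function
$F_M(u,v)=\det(1-\Lambda M)$ equals
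\[
\det(1-uA)\det(1-vD)\det\big(1-uv(1-uA)^{-1}Z(1-vD)^{-1}Z^*\big).
\]
For small $u,v$ this expression defines $F_M$ for all $M\in\M_2$, continuously
in $M$. For $u=1/(y-\lambda)$, $v=1/y$ and large $y$ one has
\[
\log F_M=-\sum_{k\ge1}\frac1{ky^k}\sum_{n<k}\lambda^n\Trr W^k_n(M).
\]
For finite rank this follows from
$1-\Lambda M=(y-\lambda P_+)^{-1}(y-L(\lambda))$, and in general by continuity.
Thus $X(M)$ is the set on which $A$, $D$ and $F_M$ are fixed.

The terms of $F_M$ linear in $v$ or in $u$ show that
\be\label{MR}
\Tr f(A)ZZ^*\quad\text{and}\quad\Tr f(D)Z^*Z
\ee
are constant on $X(M)$ for polynomial $f$, hence for continuous $f$ (compare
\cite{OG}). The numbers $\Tr M^k$, $k\ge2$, fix the non-zero eigenvalues of $M$.
So $\norm M_p$ is constant on $X(M)$, and $X(M)\subset\M_p$ for $M\in\M_p$.

\begin{lem}\label{compact}
Let $M_n\to M$ in $\M_p$, where $Z^*$ vanishes on $\ker A$ and $Z$ vanishes on
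$\ker D$. Every sequence $M_n'\in X(M_n)$ has a subsequence converging in $\M_p$
to a point of $X(M)$.
\end{lem}

\begin{proof}
Given $\eps>0$, choose a continuous $f$ with $0\le f\le1$, equal to $1$ near
$0$, for which both numbers \eqref{MR} are less than $\eps^2$. The same bounds
hold for $M_n'$ when $n$ is large. Hence $Z_n'$ is within $2\eps$ of
$(1-f(A_n))Z_n'(1-f(D_n))$ in $L^2$. The outer factors converge in norm to
operators of finite rank, and $Z_n'$ is bounded in $L^2$. So $(Z_n')$ is
precompact in $L^2$. A limit $M'$ lies in $X(M)$, and
$\norm{M_n'}_p=\norm{M_n}_p\to\norm M_p=\norm{M'}_p$. Gr\"umm's theorem gives
convergence in $\M_p$.
\end{proof}

\section{Liouville tori of finite dimension}\label{sec:fin}

We call $M$ \emph{regular} if there are subspaces $K_\pm\subset\HH_\pm$ of
finite dimensions $k_\pm\ge1$ such that:
\begin{enumerate}[i)]
\item $M$ vanishes on the orthogonal complement of $K=K_+\oplus K_-$;
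\item $A|_{K_+}$ and $D|_{K_-}$ have simple non-zero eigenvalues $a_i$ and $d_j$;
\item the curve $\Sigma\subset\mathbb P^1\times\mathbb P^1$ given by
$\det_K(M-xP_+-yP_-)=0$ is nonsingular.
\end{enumerate}
In the coordinates $u=1/x$, $v=1/y$ this curve is $F_M=0$. By \eqref{MR} all
points of $X(M)$ are regular, with the same $K$ and $\Sigma$.

\begin{lem}\label{dense}
Regular operators are dense among the self-adjoint operators on any given $K$.
Hence those with $k_+k_-\ge j$ are dense in $\M_p$, for every $j$.
\end{lem}

\begin{proof}
Perturb $A$ and $D$ so that ii) holds. Then $\Sigma$ is nonsingular at infinity.
The blocks $Z$ for which $\Sigma$ is singular form a real algebraic set, and it
suffices to find one $Z$ outside it. For $Z=0$ the curve is a grid with nodes
$(a_i,d_j)$. Take $Z=\eps(z_{ij})$ in the eigenbases, with all $z_{ij}\ne0$. For
small $\eps$ the determinant has exactly one critical point near each node. The
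critical value is $c_{ij}|z_{ij}|^2\eps^2+O(\eps^4)$ with $c_{ij}\neq0$, so the
curve is nonsingular.
\end{proof}

Let $M$ be regular. Then $\Sigma$ is irreducible of genus $(k_+-1)(k_--1)$. The
kernels of $M-xP_+-yP_-$, or of $1-\Lambda M$, form a holomorphic line bundle
$\LL\subset\Sigma\times K$. At a finite point a non-zero $\xi\in\LL$ satisfies
\[
L(\lambda)\xi=y\xi,\qquad \Im x\,\norm{P_+\xi}^2+\Im y\,\norm{P_-\xi}^2=0 .
\]
Here $P_\pm\xi\ne0$, since otherwise $\Sigma$ would contain a line $x=a_i$ or
$y=d_j$. Therefore the conditions $\Im x<0$, $\Im y>0$ and $\Im\lambda>0$ define
the same open set $S\subset\Sigma$. Its closure $\bar S$ is a connected bordered
surface whose double is $\Sigma$, and $\partial S$ is the real curve. Each of
$x,y,\lambda$ is a local coordinate at every finite point of $\partial S$.

The points $(a_i,\infty)$ and $(\infty,d_j)$ of $\partial S$ will be called
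\emph{marked}. At these points $1/\lambda$ is a local coordinate, and $\LL$ is
spanned by a unit eigenvector of $A$ or $D$. We fix these eigenvectors. Let
$\Gamma$ be the first integral homology group of $\bar S$ relative to the marked
points. It is free of rank $(k_+-1)(k_--1)+k_++k_--1=k_+k_-$. By
Poincar\'e--Lefschetz duality every homomorphism $\Gamma\to\Z$ is given by
intersection with a sum of paths joining unmarked boundary points. Put
$\T_\Sigma=\Hom(\Gamma,U(1))$.

A \emph{flat section} $\xi^\flat$ is a nowhere vanishing multivalued holomorphic
section of $\LL$ over $\bar S$ whose branches differ by unimodular constants and
which has norm $1$ on $\partial S$. To construct it, take a nowhere vanishing
holomorphic section $\xi$ near $\bar S$. Let $h$ be harmonic with boundary
values $\log\norm\xi$, let $\tilde h$ be its conjugate, and put
$\xi^\flat=e^{-h-i\tilde h}\xi$. The maximum principle shows that $\xi^\flat$ is
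unique up to a unimodular constant, and that $\norm{\xi^\flat}\le1$.

Let $\gamma$ be a path joining marked points. Continue $\xi^\flat$ along
$\gamma$, starting from the fixed eigenvector. The result is the fixed
eigenvector at the endpoint, multiplied by a number
$\vartheta_\gamma(M)\in U(1)$. This defines $\vartheta(M)\in\T_\Sigma$.

For $r\in\TT$ there is a unique harmonic function on $S$ which vanishes at the
unmarked boundary points and differs from $\Im r(\lambda,y)$ by a bounded
function near the marked ones. It is obtained by cutting off $\Im r$ and adding
a Green potential. Write it as $\Im\Theta_r$, with $\Theta_r$ multivalued and
holomorphic. By reflection, $r-\Theta_r$ is holomorphic and real at the marked
points. Let $\omega_\gamma(r)$ be the increment of $r-\Theta_r$ along $\gamma$.

\begin{prop}\label{torus}
The linear map $\omega:\TT\to\Hom(\Gamma,\R)$ is onto, the map
$\vartheta:X(M)\to\T_\Sigma$ is a homeomorphism, and
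$\vartheta\circ\Phi_r=e^{i\omega(r)}\vartheta$.
\end{prop}

\begin{proof}
By \eqref{fact}, $g_+\xi^\flat=e^{itr(\lambda,y)}g_-\xi^\flat$ near the marked
points. Hence
\be\label{evol}
\xi^\flat_t=e^{-it\Theta_r}g_+(t,\lambda)\,\xi^\flat
\ee
is a flat section for $\Phi_{tr}M$. Since $g_-(t,\infty)=1$, the last assertion
follows.

Let $c\in\Hom(\Gamma,\R)$. Restrict $-c$ to closed loops and pull it back by the
folding map $\Sigma\to\bar S$. By the Riemann--Roch theorem this cohomology
class is represented by a differential of the second kind whose only pole is a
marked point. Average it with its conjugate under the real structure. Its
integral $\Theta$ from a real point then has a single-valued imaginary part,
which vanishes on $\partial S$. The expansions of $y$ at the marked points are
distinct elements of the field $\R((1/\lambda))$. By Lagrange interpolation and
truncation, $r\in\TT$ can be given arbitrary real polar parts and constant terms
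at these points. Giving it the polar parts of $\Theta$ makes $\omega(r)=c$ on
loops. The constant terms then adjust $\omega(r)$ on the remaining paths. Thus
$\omega$ and $\vartheta$ are onto.

Suppose that $\vartheta(M')=\vartheta(M)$. Then
$\xi^\flat\mapsto\xi'^{\flat}$ is a single-valued isomorphism $j:\LL\to\LL'$
over $\bar S$. It is isometric on $\partial S$, and we normalize it to be the
identity at the marked points. Put
\[
T(\lambda)=\sum j\,\frac{\adj(y-L(\lambda))}{\partial_y\det(y-L(\lambda))},
\]
where the operators act on $K$ and the sum runs over the points of $\bar S$
above $\lambda$. The fractions are the eigenprojectors of $L(\lambda)$, so
$TL=L'T$. Since $\Sigma$ is nonsingular, $d\lambda/\partial_y\det$ is a
holomorphic form on $S$. Thus $T\,d\lambda$ is the trace of a holomorphic form,
and $T$ is holomorphic in the upper half-plane. It is continuous and unitary on
$\R\cup\{\infty\}$, and $T(\infty)=1$. Exchanging $M$ and $M'$ gives the same
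for $T^{-1}$. By the maximum principle $T$ is unitary everywhere, hence
constant. So $M'=M$.

Finally, $\vartheta^{-1}$ is continuous because $\Phi_rM$ is continuous in $r$
on finite dimensional subspaces of $\TT$. As $\T_\Sigma$ is compact, $\vartheta$
is a homeomorphism.
\end{proof}

We write $\sigma\cdot M=\vartheta^{-1}(\sigma\vartheta(M))$ for
$\sigma\in\T_\Sigma$.

\section{Generic level sets in the spaces $\M_p$}\label{sec:gen}

A flow is \emph{topologically weakly mixing} if for any non-empty open sets
$U_1,\dots,U_4$ there is one time at which the image of $U_1$ meets $U_3$ and
the image of $U_2$ meets $U_4$.

\begin{thm}\label{main}
Let $1\le p\le2$.
\begin{enumerate}[i)]
\item For generic $M\in\M_p$ the level set $X(M)$ is compact and connected, and
every orbit of the hierarchy in $X(M)$ is dense in it.
\item For generic $M\in\M_1$ there is a homeomorphism $X(M)\cong U(1)^\N$ which
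turns all the flows into linear flows. In particular all solutions in $X(M)$ are
almost periodic in the trace norm.
\item Let $p>1$ and let $r\in\TT$ be not split. For generic $M\in\M_p$ the
solution $\Phi_{tr}M$ is dense in $X(M)$, and $\Phi_{tr}$ is topologically
weakly mixing on $X(M)$. In particular this solution is not almost periodic.
\end{enumerate}
\end{thm}

By the Kuratowski--Ulam theorem the same statements hold for generic $Z$, once a
generic pair $(A,D)$ has been fixed.

\subsection{Completeness of the integrals of motion}

\begin{proof}[Proof of Theorem \ref{main} i)]
Let $M_0$ be regular and $\eps>0$. By Proposition \ref{torus}, finitely many
maps $\Phi_r$ carry every point of $X(M_0)$ to an $\eps/2$-dense subset of
$X(M_0)$. By continuity and Lemma \ref{compact}, $M_0$ has an open neighbourhood
$\U(M_0,\eps)$ in $\M_p$ with the following property:
\begin{itemize}
\item[$(*)$] for $M\in\U(M_0,\eps)$ the set $X(M)$ lies within $\eps$ of
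$X(M_0)$, and every orbit in $X(M)$ passes within $\eps$ of every point of
$X(M_0)$.
\end{itemize}
Put
\be\label{G}
\mathcal G=\bigcap_{j\ge1}\ \bigcup_{M_0}\U(M_0,1/j),
\ee
where the union runs over regular $M_0$ with $k_+k_-\ge j$. Each union is open,
and it is dense by Lemma \ref{dense}. For $M\in\mathcal G$, property $(*)$ shows
that the closed set $X(M)$ is totally bounded and that every orbit is dense in
it. Orbits are connected, hence so is $X(M)$.
\end{proof}

\subsection{Trace-class case}

We need a lower bound for the flat section which does not deteriorate as the
genus grows. It comes from a version of the Liv\v sic characteristic function.
For $0\ne M\in\M_1$ and $\Im u\ge0\ge\Im v$ put
\begin{gather*}
J=P_+-P_-,\qquad Q=|M|+J|M|J,\qquad \tilde M=M+2iJQ,\\
C=1+2iQ^{1/2}(1-\Lambda\tilde M)^{-1}\Lambda JQ^{1/2},\qquad
\ell_M(u,v)=\frac{\norm{\adj C}_\infty}{\norm Q_\infty|u+i||v-i|}.
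\end{gather*}

\begin{lem}\label{lower}
The function $\ell_M(u,v)$ is well defined and jointly continuous in $M\in\M_1$
and $(u,v)$. If $M$ is regular, then at all points of $\bar S$ with $xy\ne0$
\[
0<\ell_M\le\norm{\xi^\flat}\le1 .
\]
\end{lem}

\begin{proof}
For all vectors $\xi,w$ we have
\be\label{signs}
|\langle JM\xi,\xi\rangle|\le\langle Q\xi,\xi\rangle,\qquad
\Im\langle Jw,\Lambda w\rangle\le0 .
\ee
Suppose that $\xi=\Lambda\tilde M\xi$. Taking $w=\tilde M\xi$ in \eqref{signs}
gives
$0\ge\Im\langle JM\xi,\xi\rangle+2\langle Q\xi,\xi\rangle\ge\langle Q\xi,\xi\rangle$.
Hence $Q\xi=0$, so $M\xi=0$ and $\xi=0$. By the Fredholm alternative
$1-\Lambda\tilde M$ is invertible. By Gr\"umm's theorem $Q^{1/2}\in L^2$ depends
continuously on $M$. So $C-1\in L^1$ and $\ell_M$ are continuous. Moreover
\be\label{detC}
\det C=F_M/\det(1-\Lambda\tilde M).
\ee

Given $\psi\in\HH$, put $\xi=-2i(1-\Lambda\tilde M)^{-1}\Lambda JQ^{1/2}\psi$.
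Then
\be\label{xi}
\psi=C\psi+Q^{1/2}\xi,\qquad \xi=\Lambda w,\quad w=M\xi-2iJQ^{1/2}C\psi .
\ee
By \eqref{signs},
\[
0\ge\Im\langle Jw,\xi\rangle
\ge-\norm{Q^{1/2}\xi}^2-2\Re\langle C\psi,Q^{1/2}\xi\rangle
=\norm{C\psi}^2-\norm\psi^2 .
\]
So $C$ is a contraction. The norm of $\adj C$ is a product of singular values of
$C$, hence it is at most $1$.

Let now $M$ be regular and $(u,v)\in\bar S$. By \eqref{detC}, $\det C$ vanishes
at this point and its differential does not. Thus $\adj C\ne0$. Take
$\psi=\adj(C)e$ with a fixed unit vector $e$. Then $C\psi=0$, and \eqref{xi}
gives $\xi=\Lambda M\xi$ and $Q^{1/2}\xi=\psi$. So $\xi$ is a holomorphic
section of $\LL$, and
\[
\norm\xi\le\max(|u|,|v|)\norm{M\xi}\le|u+i||v-i|\,\norm Q_\infty^{1/2}.
\]
Write $\xi=(u+i)(v-i)f\xi^\flat$. The function $|f|$ is bounded and subharmonic
on $S$. It is at most $\norm Q_\infty^{1/2}$ on $\partial S$ outside a finite
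set, hence also on $S$. Therefore
\[
\norm{\adj(C)e}\le\norm Q_\infty^{1/2}\norm\xi
\le\norm Q_\infty|u+i||v-i|\,\norm{\xi^\flat}.
\]
It remains to take the supremum over $e$.
\end{proof}

\begin{lem}\label{angles}
Let $M_n\to M$ in $\M_1$, with all these operators regular, and let
$\gamma_1,\dots,\gamma_k$ be a basis of $\Gamma$. For large $n$ one can choose
the eigenvectors at the marked points of $\Sigma_n$, and a part
$\gamma_1^n,\dots,\gamma_k^n$ of a basis of $\Gamma_n$, with the following
property. If $M_n'\in X(M_n)$ and $M_n'\to M'\in X(M)$ in $\M_1$, then
$\vartheta_{\gamma^n_j}(M_n')\to\vartheta_{\gamma_j}(M')$ for all $j$.
\end{lem}

\begin{proof}
Let $S^\circ$ be $\bar S$ without the finitely many boundary points where
$xy=0$. The functions $F_{M_n}$ converge to $F_M$ locally uniformly on $\C^2$.
So near each point of $S^\circ$ the curves $\Sigma_n$ are graphs over a disc in
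the variable $u$ or $v$, and they converge to $\Sigma$. At a boundary point,
$\bar S_n$ and $\bar S$ lie over the same half-disc.

In this way every compact part of $S^\circ$ embeds in $\bar S_n$ for large $n$,
with boundary and marked points respected. Let $\gamma_j^n$ be the images of
paths representing $\gamma_j$. Paths dual to the $\gamma_j$ under intersection
are carried along as well, so the $\gamma_j^n$ form a part of a basis. The
non-zero eigenvalues of $A$ and $D$ are simple, so the corresponding
eigenvectors of $A_n$ and $D_n$ can be chosen convergent.

Over a small disc as above, the sections $\xi_n=\adj(1-\Lambda M_n')e$, with a
suitable vector $e$, converge to a nowhere vanishing section. On a boundary disc
with coordinate $w$ we divide them by
$\langle\xi_n(w),\xi_n(\bar w)\rangle^{1/2}$, which makes their norm $1$ for
real $w$. Write a branch of the flat section of $M_n'$ as
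$\xi^\flat_n=\beta_n\xi_n$. By Lemma \ref{lower} the functions $\beta_n^{\pm1}$
are uniformly bounded on the disc or half-disc. In the second case $|\beta_n|=1$
on the diameter, so they extend by reflection with uniform bounds.

Let $\xi^\flat$ be the flat section of $M'$. By Montel's theorem every
subsequence has a further subsequence along which, locally uniformly on
$S^\circ$,
\[
\log\norm{\xi_n^\flat}\longrightarrow\log\norm{\xi^\flat}+h .
\]
Here $h$ is harmonic and vanishes on $\partial S\cap S^\circ$. By Lemma
\ref{lower}, $|h|\le c+|\log\ell_{M'}|$. The entries of $\adj C$ for $M'$ are
rational functions, not all zero on $\Sigma$. So $h$ grows at most
logarithmically at the removed points, and $h=0$ by the Phragm\'en--Lindel\"of
principle. Consequently every local limit of $\xi_n^\flat$ is a unimodular
multiple of a branch of $\xi^\flat$. Continuation along $\gamma_j$ through
finitely many discs proves the claim.
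\end{proof}

This gives a stability property which is uniform in all the times of the
hierarchy.

\begin{prop}\label{stable}
Let $M_0$ be regular and $\eps>0$. For every $M$ sufficiently close to $M_0$ in
$\M_1$ there is a group homomorphism $\chi:\TT\to\T_\Sigma$ such that
\[
\norm{\Phi_rM-\chi(r)\cdot M_0}_{(1)}\le\eps\qquad\text{for all }r\in\TT .
\]
\end{prop}

\begin{proof}
Identify $\T_\Sigma$ with $U(1)^k$ by a basis of $\Gamma$. Extend $\vartheta$ to
a continuous map $\Psi$ from a neighbourhood of $X(M_0)$ to $U(1)^k$. Lemmas
\ref{compact} and \ref{angles} give the following, with errors tending to zero
as $M\to M_0$:
\begin{enumerate}[a)]
\item $\vartheta^{-1}\circ\Psi$ is uniformly close to the identity on $X(M)$;
\item if $M$ is regular, then $\Psi$ is uniformly close on $X(M)$ to
$\vartheta'=(\vartheta_{\gamma'_1},\dots,\vartheta_{\gamma'_k})$, where the
$\gamma_j'$ form a part of a basis of the group $\Gamma'$ of $M$.
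\end{enumerate}
By Proposition \ref{torus}, $\vartheta'(\Phi_rM)=\chi(r)\vartheta'(M)$ with a
homomorphism $\chi$, and $\vartheta'(M)$ is close to $\vartheta(M_0)$. This
proves the claim for all regular $M$ in an open ball around $M_0$. For any other
$M$ in this ball, approximate it by regular operators and take a cluster point
of their homomorphisms in the compact group $(\T_\Sigma)^{\TT}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Shrink the sets $\U(M_0,\eps)$ so that Proposition \ref{stable} and a) hold in
them with error $\eps$, and so that the two maps in b) are homotopic. Let
$M\in\mathcal G$ and $X=X(M)$. Choose $M_j$ with $M\in\U(M_j,1/j)$ as in
\eqref{G}, and let $\Psi_j$ be the corresponding map to $U(1)^{k_j}$, where
$k_j\ge j$.

By Proposition \ref{stable} the invariant pseudometric
\[
\sup_{s\in\TT}\norm{\Phi_{r+s}M-\Phi_{r'+s}M}_{(1)}
\]
on $\TT$ is totally bounded. Its completion is a compact abelian group. The map
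$r\mapsto\Phi_rM$ extends continuously to this group, and the extension is onto
$X$ by part i). It is injective, because two elements with the same image keep
the same image after every translation by $\TT$. So $X$ is a compact connected
metrizable abelian group on which the flows act by translations.

It remains to show that the dual group $B$ of $X$ is free of infinite rank. We
use two standard facts, see \cite{HM}. The group $B$ is the group of homotopy
classes of maps $X\to U(1)$. A countable torsion-free abelian group is free if
all its subgroups of finite rank are free (Pontryagin's criterion). Let
$\Psi_j^*:\Z^{k_j}\to B$ be the induced homomorphism and $B_j$ its image.

Suppose that $\Psi_j^*n$ is divisible by $m$ in $B$. Then the function
$\Psi_j^{\,n}$ has a continuous $m$-th root on $X$, hence on a neighbourhood of
$X$. By $(*)$ this neighbourhood contains $X(M')$ for regular $M'$ close to $M$.
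By b) the class $\sum_in_i\gamma_i'$ is divisible by $m$, and so is $n$. Thus
$\Psi_j^*$ is injective and $B/B_j$ is torsion-free.

Next, extend a continuous map $f:X\to U(1)$ to a neighbourhood of $X$. For large
$j$ this neighbourhood contains $X(M_j)$. By a), $f$ is then homotopic on $X$ to
$f\circ\vartheta^{-1}\circ\Psi_j$, so its class lies in $B_j$. It follows that
every subgroup of $B$ of finite rank lies in some $B_j\cong\Z^{k_j}$. Hence $B$
is free, and its rank is infinite.
\end{proof}

\subsection{The case $p>1$}

Fix $r\in\TT$ which is not split. Let $m\ge2$ be the highest degree of a
monomial of its symbol $\phi=\sum\phi_{jl}x^jy^l$ that contains both variables.
The polynomial
\[
q(\rho)=\sum_{l=1}^{m-1}\binom{m-2}{l-1}\phi_{m-l,l}\,\rho^{l-1}
\]
is not zero. For a point $\zeta=(x_0,y_0)$ with $\Im x_0<0<\Im y_0$ and for
$a\in\R$ put
\be\label{block}
\rho=-\frac{\Im y_0}{\Im x_0},\quad d=\Re y_0-\rho(\Re x_0-a),\quad
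s=\frac{|y_0-d|}{\sqrt\rho}.
\ee
Let $B(\zeta,a)=\left(\begin{smallmatrix}a&s\\s&d\end{smallmatrix}\right)$ act
on a pair of unit vectors taken from $\HH_+$ and $\HH_-$. This block is regular
if $ad\ne0$. Its curve $(x-a)(y-d)=s^2$ passes through $\zeta$. Denote its
function $\Theta_r$ by $\Theta_r^a$.

\begin{lem}\label{speed}
If $q(\rho)\ne0$, then $\Im\Theta^a_r(\zeta)$ is a non-constant polynomial in
$a$.
\end{lem}

\begin{proof}
Comparing poles, we may take $\Theta_r^a=\phi_-(x,y)+\sum_jc_jy^j$, where the
sum is the polynomial part at $y=\infty$ of $\phi(a+s^2/(y-d),y)$. Both
$d=\rho a+O(1)$ and $s^2=ad+O(a)$ are polynomials in $a$. Powers of $y$ alone
contribute terms independent of $a$. Powers of $x$ alone contribute only to the
real number $c_0$. A mixed monomial of degree $n$ contributes to $c_j$ a
polynomial in $a$ of degree at most $n-j$.

So the coefficient of $a^{m-1}$ in $\Im\Theta_r^a(\zeta)$ comes only from $c_1$
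and from monomials of degree $m$. To compute it we may put $s^2=ad$ and
$d=\rho a$. Then $x^{m-l}y^l=a^{m-l}y^l(1-d/y)^{l-m}$, in which $y$ has the
coefficient $\binom{m-2}{l-1}\rho^{l-1}a^{m-1}$. The coefficient of $a^{m-1}$ is
therefore $q(\rho)\Im y_0\neq0$.
\end{proof}

We now show that, in contrast with Proposition \ref{stable}, small perturbations
can produce any shift of the angles.

\begin{prop}\label{shift}
Let $1<p\le2$. There is a dense set of regular $M_0\in\M_p$ with the following
property. For every $\sigma\in\T_\Sigma$ and $\eps>0$ there is a solution $M(t)$
of \eqref{eq}, of finite rank, such that
\begin{align*}
\limsup_{t\to-\infty}\norm{M(t)-\Phi_{tr}M_0}_{(p)}&<\eps,\\
\limsup_{t\to+\infty}\norm{M(t)-\sigma\cdot\Phi_{tr}M_0}_{(p)}&<\eps .
\end{align*}
\end{prop}

\begin{proof}
\emph{Step 1: the shift caused by one dressing.} Let $M_1$ be regular, and let
$\zeta\in S$ be a point at which $\lambda$ is a local coordinate. Let $G_\zeta$
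be the Green function of $S$ with pole $\zeta$, and $\tilde G_\zeta$ its
conjugate. Dress $M_1$ along the line $\LL_\zeta$ as in the Appendix. The
section $b(\lambda)\xi^\flat$ has norm $1$ on $\partial S$, and its only zero is
a simple one at $\zeta$. Hence $e^{G_\zeta+i\tilde G_\zeta}b\,\xi^\flat$ is a
flat section of the dressed operator. Since $b(\infty)=1$, that operator is
\be\label{abel}
e^{i\alpha(\zeta)}\cdot M_1,\qquad
\alpha_\gamma(\zeta)=\int_\gamma d\tilde G_\zeta .
\ee

Represent $\gamma$ by paths meeting $\partial S$ only at their endpoints. By the
symmetry of the Green function, $\alpha_\gamma$ is harmonic in $\zeta$ off
$\gamma$ and vanishes at the unmarked boundary points. It jumps by $\pm2\pi$
across $\gamma$. On an arc of $\partial S$ without marked points put
$\nu_\gamma=\partial\alpha_\gamma/\partial\Im y$. This function is real analytic
and additive in $\gamma$.

If $\nu_\gamma$ vanishes identically on the arc, then $d\alpha_\gamma=0$ on $S$
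by unique continuation. In that case $\gamma$ has intersection number zero with
every path joining unmarked boundary points, so $\gamma=0$. As $\Gamma$ is
countable, $\nu:\Gamma\to\R$ is injective at all but countably many points of
the arc.

\emph{Step 2: choice of $M_0$.} Take any operator of finite rank, supported in a
space $K$ whose dimension exceeds its rank. By Lemma \ref{dense} we can
approximate it by a regular $M_1$ on $K$. Then $M_1|_K$ has a small eigenvalue,
so the real curve of $M_1$ has an arc close to the origin. On this arc the slope
$\rho_0=-dy/dx>0$ is not constant, since $\Sigma$ does not contain
$(\infty,\infty)$ and so is not a line. Choose a point $(x_*,y_*)$ of the arc at
which $\nu$ is injective, $q(\rho_0)\ne0$, and $x_*$, $y_*$ differ from all
$a_i$, $d_j$ respectively. Put $M_0=M_1-(x_*P_++y_*P_-)|_K$.

These operators $M_0$ are regular and dense. The curve of $M_0$ is a translate
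of that of $M_1$, and the chosen point is now the origin. From now on $\nu$ and
$\rho_0$ denote the values at this point.

\emph{Step 3: a train of solitons.} For small $\eta>0$ let $\zeta_\eta\in S$ be
the point near the origin with $y_0=i\eta$. Then
\[
x_0=-i\eta/\rho_0+O(\eta^2),\qquad
\alpha_\gamma(\zeta_\eta)=\eta\nu_\gamma+O(\eta^2).
\]
By Lemma \ref{speed} there is $a\in(0,\eta^2)$ such that $d\ne0$ in
\eqref{block} and
\[
\kappa=\Im\Theta_r(\zeta_\eta)-\Im\Theta_r^a(\zeta_\eta)\ne0,
\]
where $\Theta_r$ refers to $M_0$. By \eqref{block}, $d=O(\eta^2)$ and
$s=O(\eta)$. We let $\eta\to0$ along a sequence on which $\kappa$ has a constant
sign.

Fix $\theta>0$ and put $N=\lfloor\theta/\eta\rfloor$. Choose distinct
$\eta_1,\dots,\eta_N$ within $\eta^2$ of $\eta$, and let
$\zeta_l=\zeta_{\eta_l}$. Take them so close to $\eta$ that the blocks
$B_l=B(\zeta_l,a)$ are regular and the corresponding numbers $\kappa_l$ have the
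sign of $\kappa$. Place the blocks on mutually orthogonal planes in $K^\perp$.
Then
\be\label{small}
\norm{B_1\oplus\dots\oplus B_N}_{(p)}=O(N\eta^2+N^{1/p}\eta)=O(\eta^{1-1/p}),
\ee
whereas
\be\label{large}
\tau:=\prod_le^{i\alpha(\zeta_l)}\longrightarrow e^{i\theta\nu}
\qquad\text{as }\eta\to0 .
\ee

Let $M'\in X(M_0)$ and $\hat M=M'\oplus B_1\oplus\dots\oplus B_N$. Let $\xi_l$
and $\xi_l'$ span the fibres at $\zeta_l$ of the bundles of $M'$ and $B_l$. They
are eigenvectors of $\hat M+\lambda_lP_+$ with the same eigenvalue, where the
numbers $\lambda_l=\lambda(\zeta_l)$ are distinct. Dress $\hat M$ along the
lines $V_l=\C(\xi_l+\xi_l')$, and let $M(t)$ be the solution with this initial
value. By Lemma \ref{dress}, $M(t)$ is the dressing of $\Phi_{tr}\hat M$ along
the lines $g_+(t,\lambda_l)V_l$.

The operator $g_+$ respects the direct sum. By Lemma \ref{lower}, the norm of a
flat section at $\zeta_l$ stays between two positive constants on each of the
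compact tori $X(M_0)$ and $X(B_l)$. So \eqref{evol} shows that the ratio
$\norm{g_+\xi_l}/\norm{g_+\xi_l'}$ lies between two positive multiples of
$e^{-\kappa_lt}$. As $\kappa t\to+\infty$, all the lines approach
$\C g_+\xi_l'$. As $\kappa t\to-\infty$, they all approach $\C g_+\xi_l$.

Dressing along the lines $\C g_+\xi_l'$ leaves $\Phi_{tr}M'$ unchanged and keeps
each block in its own level set. Dressing along the lines $\C g_+\xi_l$ leaves
the blocks unchanged and, by \eqref{abel}, replaces $\Phi_{tr}M'$ by
$\tau\cdot\Phi_{tr}M'$. The dressing is uniformly continuous in the lines. Hence
$M(t)$ is asymptotic to $\Phi_{tr}M'$ as $\kappa t\to+\infty$, and to
$\tau\cdot\Phi_{tr}M'$ as $\kappa t\to-\infty$, up to errors of the size
\eqref{small}.

Take $M'=M_0$ if $\kappa<0$, and $M'=\tau^{-1}\cdot M_0$ if $\kappa>0$. The
shift from $-\infty$ to $+\infty$ is then $\tau$ or $\tau^{-1}$, respectively.
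Since $\nu$ is injective, Kronecker's theorem shows that each of the sets
$\{e^{i\theta\nu}\}_{\theta>0}$ and $\{e^{-i\theta\nu}\}_{\theta>0}$ is dense in
$\T_\Sigma$. Choose first $\theta$ and then $\eta$, using \eqref{small} and
\eqref{large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Write $M_t=\Phi_{tr}M$. Let $\delta>0$ and $s_1,\dots,s_4$ be rational, and let
$r'\in\TT$ have rational coefficients. Consider two open conditions on $M$:
\begin{enumerate}[(I)]
\item some $M_t$ is at distance less than $\delta$ from $\Phi_{r'}M$;
\item for some $t_1,t_2,t$ the points $M_{t_1},M_{t_2},M_{t_1+t},M_{t_2+t}$ are
at distance less than $\delta$ from $M_{s_1},M_{s_2},M_{s_3},M_{s_4}$
respectively.
\end{enumerate}
We show that each of them holds on a dense set.

Take $M_0$ and $M(t)$ from Proposition \ref{shift}, with $\eps$ small and
$\sigma$ to be specified. Call $T$ an almost period if $\Phi_{Tr}$ moves every
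point of $X(M_0)$ by less than $\eps$. There are arbitrarily large almost
periods of both signs. Let $M=M(T_0)$, where $T_0$ is a large negative almost
period. Then $M$ is within $2\eps$ of $M_0$. So, as $\eps\to0$, the target
points in (I) and (II) tend to those for $M_0$. The orbit of $M$ is the curve
$M(t)$.

For (I) take $\sigma=e^{i\omega(r')}$. If $T$ is a large positive almost period,
then $M(T)$ is within $2\eps$ of $\Phi_{r'}M_0$.

For (II) take $\sigma=e^{i(s_1-s_2-s_3+s_4)\omega(r)}$. Choose successively
almost periods $T_2\ll0$, $T_3\gg-T_2$ and $T_1\ll-T_3$, and put
$t=s_3-s_1+T_3$. The times $s_1+T_1$, $s_2+T_2$ and $s_1+T_1+t$ are large and
negative, while $s_2+T_2+t$ is large and positive. At these four times $M(\cdot)$
is within $3\eps$ of $\Phi_{s_1r}M_0,\dots,\Phi_{s_4r}M_0$ respectively.

Thus a generic $M$ satisfies part i) and all the countably many conditions (I)
and (II). By (I) its solution is dense in $X(M)$, and then (II) gives weak
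mixing. For generic $M$ the set $X(M)$ is not a point, since it is invariant
under $Z\mapsto-Z$. The flow on the closure of an almost periodic solution is
equicontinuous, and such a flow on more than one point is not weakly mixing.
\end{proof}

\section{Examples of solutions}\label{sec:ex}

\begin{example}[split equations]\label{ex:lin}
Let $\phi=f(x)+g(y)$. For large $\lambda$ let $\Pi_\pm$ be the spectral
projectors of $L(\lambda)$ which tend to $P_\pm$. Then
$(L-\lambda)\Pi_+\to AP_+$ and $L\Pi_-\to DP_-$, and
\[
r(\lambda,L)=\phi_-(L-\lambda,L)+g(L)+f(L-\lambda)\Pi_+-g(L)\Pi_-+O(1/\lambda).
\]
The first two terms are polynomial in $\lambda$ and commute with $L$. Hence
$\dot M=i[f(A)P_+-g(D)P_-,M]$, that is,
\[
Z(t)=e^{itf(A)}Z(0)e^{itg(D)}.
\]
Since $A$ and $D$ have bases of eigenvectors, this solution is almost periodic
in $\M_p$. So Theorem \ref{main} iii) covers exactly the equations for which its
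conclusion is true.
\end{example}

\begin{example}[a soliton in dimension $2+2$]
Consider \eqref{riccati} with $A=D=\operatorname{diag}(1,-1)$ and
$Z(0)=\operatorname{diag}(s,s)$, where $s>1$. Put $\beta=\sqrt{s^2-1}$. The
curves $(x\mp1)(y\mp1)=s^2$ of the two blocks meet at $(-i\beta,i\beta)$. On
them $\Theta_r=y^2\pm y$ up to real constants, so $\kappa=2\beta$. Dressing
along the sum of the two unit eigenvectors gives a solution with
\[
|Z_{12}(t)|=|Z_{21}(t)|=\frac{\beta}{\cosh2\beta t}.
\]
The link between non-real nodes and such focus-focus behaviour is known in
general, see \cite{Iz}.
\end{example}

\begin{example}[dense sets of exceptions]
By Lemma \ref{dense} and Proposition \ref{torus}, quasi-periodic solutions are
dense in every $\M_p$. On the other hand, take $N=1$ in the proof of Proposition
\ref{shift}. The block then has trace norm $O(\eta)$, and $\tau\ne1$ for small
$\eta$. The resulting solution is asymptotic to different quasi-periodic
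solutions at $+\infty$ and $-\infty$, so it is not almost periodic. Such
solutions are therefore dense in $\M_1$. In neither ii) nor iii) of Theorem
\ref{main} can the generic set be taken open and dense.
\end{example}

\appendix
\section{Dressing transformations}

We recall the construction of Zakharov and Shabat \cite{ZS}, see also \cite{TU}.
Let $M$ be supported in a finite dimensional space $K=K_+\oplus K_-$. Let
$\lambda_1,\dots,\lambda_N$ be distinct points of the upper half-plane, and let
$V_l\subset K$ be a line spanned by an eigenvector of $L(\lambda_l)$. Define
recursively
\[
b_l(\lambda)=1-\pi_l+\frac{\lambda-\lambda_l}{\lambda-\bar\lambda_l}\,\pi_l,
\]
where $\pi_l$ is the orthogonal projector onto
$b_{l-1}(\lambda_l)\cdots b_1(\lambda_l)V_l$. The product $b=b_N\cdots b_1$ is
unitary for real $\lambda$, and $b(\infty)=1$. The \emph{dressing} of $M$ along
$V=(V_1,\dots,V_N)$ is
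\[
\DD(M;V)=M+\sum_l(\bar\lambda_l-\lambda_l)[\pi_l,P_+].
\]
The added term depends only on the lines. It is continuous on the compact space
of all $N$-tuples of lines in $K$.

\begin{lem}\label{dress}
One has $bLb^{-1}=\DD(M;V)+\lambda P_+$, so that $\DD(M;V)\in X(M)$. Moreover
\[
\Phi_{tr}\DD(M;V)=
\DD\big(\Phi_{tr}M;\,g_+(t,\lambda_1)V_1,\dots,g_+(t,\lambda_N)V_N\big).
\]
\end{lem}

\begin{proof}
Let $N=1$. The residues of $bLb^{-1}$ at $\lambda_1$ and $\bar\lambda_1$ are
multiples of $(1-\pi_1)L(\lambda_1)\pi_1=0$ and of its adjoint. The expansion at
infinity then gives the first formula. The added term is off-diagonal and the
determinant of $y-L(\lambda)$ on $K$ is unchanged, so $\DD(M;V)\in X(M)$.

Let $b^t$ be built from the line $g_+(t,\lambda_1)V_1$, and put
$g_\pm'=b^tg_\pm b^{-1}$. The residues of $g_+'$ vanish, by the choice of this
line and because $g_+(t,\bar\lambda)^*=g_+(t,\lambda)^{-1}$. So $g_+'$ is entire
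and unitary for real $\lambda$, hence invertible. On a large circle the pair
$g_\pm'$ gives the factorization \eqref{fact} for $bLb^{-1}$, which is unique by
Liouville's theorem. Hence the dressed Lax operator at time $t$ is
$b^tL_t(b^t)^{-1}$.

Since $g_+'b=b^tg_+$, the remaining lines evolve as stated, and the general case
follows by induction on $N$.
\end{proof}

\end{document}
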